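\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{palatino}

\newcommand{\mM}{\mathcal{M}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\GW}{\operatorname{GW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Counting tori in Kodaira-Thurston]{Counting tori in the Kodaira-Thurston manifold:\\ a correction and a short proof}
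\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Evans and K\k{e}dra gave a formula for the genus one family Gromov-Witten invariants of the twistor circle of symplectic forms on the Kodaira-Thurston manifold. We show that this formula is false as stated, because it is not invariant under a shear of the manifold. We then compute the invariant in every non-zero homology class by a short direct argument. The answer is governed by the number of ways to factorise a two-by-two integer matrix as a column times a row.
\end{abstract}
\maketitle

\section{Introduction}

On a symplectic four-manifold with $c_1=0$, pseudoholomorphic curves tend to disappear when the almost complex structure is perturbed. They can be made to persist by letting the symplectic form move in a compact family. Bryan and Leung counted curves in this way for the twistor spheres of K3 and abelian surfaces \cite{BL,BL2}. Li and Liu developed the parallel Seiberg-Witten theory, with circles of symplectic forms on primary Kodaira surfaces among their examples \cite{LL}. The count of tori for the twistor circle of the Kodaira-Thurston manifold \cite{Th} was undertaken by Evans and K\k{e}dra \cite{EK}, and we know of no later treatment. This paper simplifies their computation and corrects its outcome.

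\begin{dfn}[Kodaira-Thurston manifold]
Let $N$ be $\RR^4$ with the product
\[(x,y,z,t)(x',y',z',t')=(x+x',\ y+y',\ z+z'+xy',\ t+t').\]
Let $\Gamma\subset N$ be the subgroup of integer points and put $K=\Gamma\backslash N$. The \emph{twistor family} $W$ is the circle of symplectic forms
\[\omega_\theta=dt\wedge a_\theta+\gamma\wedge b_\theta,\]
where $\gamma=dz-x\,dy$, $a_\theta=\cos\theta\,dx+\sin\theta\,dy$ and $b_\theta=-\sin\theta\,dx+\cos\theta\,dy$.
\end{dfn}

We use the homology bases of \cite[Section 4.3]{EK}. A class $A=\sum A_{ij}E_{ij}\in H_2(K;\ZZ)$ is written $[A_{13},A_{23},A_{14},A_{24}]$, where the entries are the integrals over $A$ of
\[dy\wedge dt,\quad dx\wedge dt,\quad dy\wedge\gamma,\quad dx\wedge\gamma.\]
The basis $E_{134},E_{234},E_{124}$ of $H_3(K;\ZZ)$ is dual to
\[dy\wedge dt\wedge\gamma,\quad dx\wedge dt\wedge\gamma,\quad dy\wedge dx\wedge\gamma.\]
Put $m=\gcd(A_{13},A_{23})$, $n=\gcd(A_{14},A_{24})$, $g=\gcd(m,n)$ and $\sigma_k(g)=\sum_{d|g}d^k$. The main theorem of \cite{EK} (Theorem 1.2 there) asserts that for $A\neq0$ the invariant $\GW_{1,1}(W,A)$ equals
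\begin{equation}\label{printed}
\frac{(m^2+n^2)\,\sigma_2(g)}{g^3}\,(A_{13}E_{134}+A_{23}E_{234}).
\end{equation}
\textbf{This assertion is false}, so we cannot prove it as stated. It assigns $E_{134}$ to the class $E_{13}$ and $2E_{134}$ to the class $E_{13}+E_{14}$, but these two classes have the same invariant (Lemma \ref{shear}). In its place we determine the same invariant for all the same classes. We orient $W$ by decreasing $\theta$; the other choice changes the overall sign.

\begin{thm}\label{main}
Let $A\in H_2(K;\ZZ)$ be non-zero. If $A_{13}A_{24}=A_{14}A_{23}$ then
\[\GW_{1,1}(W,A)=\sigma_0(g)\,(A_{13}E_{134}+A_{23}E_{234})\in H_3(K;\ZZ),\]
where $\sigma_0(g)$ is the number of positive divisors of $g$. Otherwise $\GW_{1,1}(W,A)=0$.
\end{thm}

The invariant is defined in $H_3(K\times W;\ZZ)$. The theorem includes the statement that it is pushed forward from $K\times\{\mathrm{point}\}$.

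\begin{exm}
Take $A=2E_{13}$. The three-torus $\{x=0\}$ is foliated by holomorphic tori of class $E_{13}$, each with three connected double covers. The three-torus $\{x=\frac12\}$ is foliated by embedded holomorphic tori of class $2E_{13}$. These account for the whole invariant, which is $4E_{134}$. Formula \eqref{printed} gives $5E_{134}$.
\end{exm}

\subsection*{Outline of proof of Theorem \ref{main}}
\begin{itemize}
\item An integration by parts shows that a holomorphic torus has constant derivative in a left-invariant frame (Proposition \ref{linear}).
\item If $m=0$, an irrational tilt of the almost complex structures leaves no tori at all (Lemma \ref{empty}).
\item If $m\neq0$, evaluation identifies the moduli space with a disjoint union of level sets of linear functions $K\to\RR/\ZZ$, indexed by factorisations of $A$ (Proposition \ref{moduli}).
\item The linearised operator has constant coefficients, so regularity and orientation can be read off from its action on constants (Proposition \ref{regular}).
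\item Each of the $\sigma_0(g)$ factorisations contributes $A_{13}E_{134}+A_{23}E_{234}$.
\end{itemize}

\subsection*{Relation to earlier work}
Evans and K\k{e}dra discovered that the tori come from homomorphisms, that they are regular when $m\neq 0$, and that they contribute nothing when $m=0$. We reprove these facts and use no lemma from \cite{EK}. Our argument needs no normal form for $A$, no obstruction bundle, no automorphism groups of multiple covers and no arithmetic identity. The slip behind \eqref{printed} is located in Remark \ref{slip}.

Two of our devices are adaptations of familiar ones. The irrational tilt imitates the fact that a generic complex two-dimensional torus contains no curves. Separating constant from non-constant modes is a standard way to treat translation-invariant tori; compare the mapping torus computations in \cite{IP} and \cite[Section 2.6]{Hu}.

\subsection*{Outline of the paper}
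Section \ref{back} recalls the definition of the invariant. Section \ref{KT} disproves \eqref{printed} and solves the Cauchy-Riemann equations. Section \ref{tori} describes the moduli spaces, Section \ref{lin} orients them, and Section \ref{enum} adds up their contributions.

\section{Background}\label{back}

Let $J=(J_\theta)$ be a smooth family of almost complex structures on $K$, with $J_\theta$ compatible with $\omega_\theta$, and let $A\neq0$. Write $\mM_{1,1}(J,A)$ for the space of isomorphism classes of tuples $(\theta,\Sigma,o,u)$, where $\Sigma$ is a smooth genus one curve, $o\in\Sigma$, and $u\colon\Sigma\to K$ is a $J_\theta$-holomorphic map of class $A$. The evaluation map is $\ev(\theta,\Sigma,o,u)=(u(o),\theta)$.

No nodal curves need to be added. Since $K$ is aspherical, a stable map of class $A$ is constant on spheres and so has a genus one component. A tree of constant spheres attached to that component would need two marked points to be stable.

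Let $D$ be the linearisation of the Cauchy-Riemann equation with respect to $\theta$, the complex structure of $(\Sigma,o)$, and $u$. It has index three. Call $J$ \emph{regular for $A$} if $D$ is surjective at every point of $\mM_{1,1}(J,A)$, multiple covers included. We use only the following foundational facts, which also underlie the definition in \cite[Section 2.3]{EK}. See \cite[Section 2]{BL} and \cite{LT,RT}, and \cite[Appendix A.2]{MS} for determinant lines.

\begin{enumerate}
\item If $J$ is regular for $A$ and the marked curves have no non-trivial automorphisms, then $\mM_{1,1}(J,A)$ is a closed oriented three-manifold with tangent spaces $\ker D$, and
\[\GW_{1,1}(W,A)=\ev_*[\mM_{1,1}(J,A)].\]
\item The invariant does not depend on $J$. It is unchanged by deformation of the family of symplectic forms and is natural under diffeomorphisms.
\item The orientation is obtained as follows. Deform the zeroth order part of $D$ to be complex linear, and its derivative in the $\theta$ direction to zero. The resulting operator has a complex cokernel, and its kernel is the sum of $T_\theta W$ and a complex vector space. This orients its determinant line, and the orientation is transported back to $D$.
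\end{enumerate}

The homology of $K$ is torsion-free, since $H_1(K;\ZZ)\cong\ZZ^3$. Homology classes may therefore be identified by integrating forms.

\section{The Kodaira-Thurston manifold, $K$}\label{KT}

\subsection{Left-invariant structures}
The Lie algebra $\nn$ of $N$ has the basis
\[X=\partial_x,\quad Y=\partial_y+x\partial_z,\quad Z=\partial_z,\quad T=\partial_t,\]
dual to $dx,dy,\gamma,dt$. The vectors $T$ and $Z$ are central and $d\gamma=-dx\wedge dy=-a_\theta\wedge b_\theta$.

For $\epsilon\in\RR$, let $J^\epsilon_\theta$ be the almost complex structure whose $(1,0)$-forms are spanned by
\[\phi_1=dt+\epsilon b_\theta+ia_\theta,\qquad \phi_2=\gamma+\epsilon a_\theta+ib_\theta.\]
It is compatible with $\omega_\theta$, because $\omega_\theta=\sum_k\Re\phi_k\wedge\Im\phi_k$ for every $\epsilon$. Moreover
\begin{equation}\label{structure}
d\phi_1=0,\qquad d\phi_2=-a_\theta\wedge b_\theta.
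\end{equation}
When $\epsilon=0$ we have
\[J^0_\theta T=\cos\theta\,X+\sin\theta\,Y,\qquad J^0_\theta Z=-\sin\theta\,X+\cos\theta\,Y.\]

\subsection{A shear}
The next lemma disproves \eqref{printed} for either orientation of $W$. It is independent of the proof of Theorem \ref{main}.

\begin{lma}\label{shear}
$\GW_{1,1}(W,E_{13}+E_{14})=\GW_{1,1}(W,E_{13})$.
\end{lma}
\begin{proof}
The automorphism $S(x,y,z,t)=(x,y,z+t,t)$ of $N$ preserves $\Gamma$ and so acts on $K$. It fixes $dx,dy,dt$, and $S^*\gamma=\gamma+dt$. The symplectic forms
\[dt\wedge a_\theta+(\gamma+\lambda\,dt)\wedge b_\theta,\qquad 0\leq\lambda\leq1,\]
deform the family $\omega_\theta$ to the family $S^*\omega_\theta$. Hence
\[\GW_{1,1}(W,S_*A)=(S\times\mathrm{id})_*\GW_{1,1}(W,A).\]
Now $S_*E_{13}=E_{13}+E_{14}$. On the other hand $S_*$ is the identity on $H_3(K)$, because $S^*$ fixes the first two of our three-forms and changes the third by the exact form $dy\wedge dx\wedge dt=d(\gamma\wedge dt)$. Finally, the invariant of $E_{13}$ has no component in $H_2(K)\otimes H_1(W)$ by Theorem \ref{main}, so it is fixed by $(S\times\mathrm{id})_*$.

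This last appeal is not needed for the disproof. Projecting to $H_3(K)$ already shows that the two classes have the same invariant there, whereas \eqref{printed} gives them different ones.
\end{proof}

\subsection{Pseudoholomorphic tori and homomorphisms}

\begin{prp}\label{linear}
Let $u\colon\Sigma=\CC/\Lambda\to K$ be a non-constant $J^\epsilon_\theta$-holomorphic map. After multiplying the coordinate $w=s+ir$ on $\CC$ by a non-zero complex number, we have
\[u^*\phi_1=\mu\,dw,\qquad u^*\phi_2=\nu\,dw\]
for real constants $\mu\geq0$ and $\nu$ with $\mu^2+\nu^2=1$.
\end{prp}
\begin{proof}
The form $u^*\phi_1$ is closed and of type $(1,0)$, so it equals $c_1dw$ for a constant $c_1$. In particular $a=u^*a_\theta$ has constant coefficients. Write the closed form $b=u^*b_\theta$ as $b_0+df$, where $b_0$ has constant coefficients and $f\colon\Sigma\to\RR$.

Since $u^*\phi_2$ has type $(1,0)$, it equals $-{*b}+ib$, where $*ds=dr$ and $*dr=-ds$. So \eqref{structure} gives
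\[d{*df}=a\wedge b_0+a\wedge df.\]
Integrating over $\Sigma$ shows that the constant form $a\wedge b_0$ vanishes. Multiplying by $f$ and integrating then gives
\[-\int_\Sigma df\wedge{*df}=\frac12\int_\Sigma a\wedge d(f^2)=0.\]
Thus $df=0$ and $u^*\phi_2=c_2dw$ for a constant $c_2$. The equation $a\wedge b=0$ says that $c_1$ and $c_2$ are linearly dependent over $\RR$. They are not both zero, so rescaling $w$ puts them in the required form.
\end{proof}

In particular $u$ is an immersion, so no non-trivial automorphism of $(\Sigma,o)$ preserves it.

\section{Pseudoholomorphic tori in $K$}\label{tori}

\subsection{The case $m=0$}

\begin{lma}\label{empty}
If $A\neq0$, $A_{13}=A_{23}=0$ and $\epsilon^2$ is irrational, then $\mM_{1,1}(J^\epsilon,A)$ is empty.
\end{lma}
\begin{proof}
Suppose $u$ is a torus in this space, normalised as in Proposition \ref{linear}. Since $b_\theta\wedge a_\theta$ is exact and $A_{13}=A_{23}=0$,
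\[\mu^2\int_\Sigma ds\wedge dr=\int_A(dt+\epsilon b_\theta)\wedge a_\theta=0.\]
So $\mu=0$, and therefore
\[u^*a_\theta=0,\qquad u^*dt=-\epsilon\,u^*b_\theta,\qquad u^*b_\theta=\pm dr.\]
Choose a loop in $\Sigma$ on which $dr$ has non-zero period, and let $\xi,\eta,\tau\in\ZZ$ be the periods of $dx,dy,dt$ on its image. The pair $(a_\theta,b_\theta)$ is a rotation of $(dx,dy)$ and $a_\theta$ has period zero. Hence the square of the period of $b_\theta$ is $\xi^2+\eta^2$, and this is non-zero. But then $\epsilon^2=\tau^2/(\xi^2+\eta^2)$ is rational.
\end{proof}

\subsection{The case $m\neq0$}
For the rest of the paper $J=J^0$.

\begin{dfn}
A \emph{factorisation} of $A$ is a pair of vectors $U=\xi X+\eta Y$ and $V=\alpha T+\beta Z$, with integer coefficients and $\alpha>0$, such that
\begin{equation}\label{factor}
\begin{pmatrix}A_{13}&A_{14}\\A_{23}&A_{24}\end{pmatrix}=\begin{pmatrix}\eta\\ \xi\end{pmatrix}\begin{pmatrix}\alpha&\beta\end{pmatrix}.
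\end{equation}
Given a factorisation and $c\in\alpha^{-1}\ZZ/\ZZ$, define the closed hypersurface
\[F(U,V,c)=\left\{\Gamma(x,y,z,t)\in K\ \middle|\ \eta x-\xi y+\tfrac12\xi\eta+c\beta\in\ZZ\right\}.\]
\end{dfn}

\begin{prp}\label{moduli}
Suppose $m\neq0$. There is a bijection
\[\coprod_{(U,V)}\ \coprod_{c\in\alpha^{-1}\ZZ/\ZZ}F(U,V,c)\longrightarrow\mM_{1,1}(J,A),\]
where $(U,V)$ runs over the factorisations of $A$. It sends $p\in F(U,V,c)$ to the map
\[P/L\to K,\qquad \ell\mapsto p\exp\ell,\]
marked at $0$. Here $P=\RR U+\RR V$, $L=\ZZ(U+cV)+\ZZ V$, and $\theta$ is the unique angle for which $J_\theta U$ is a positive multiple of $V$.
\end{prp}
\begin{proof}
Take a point of the moduli space, normalised as in Proposition \ref{linear} with $o=0$. We have $\mu>0$, since otherwise $u^*dt=0$ and $m=0$. Put $v=\mu T+\nu Z$. Then $\partial_su=v$ and $\partial_ru=J_\theta v$. These left-invariant fields commute, so
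\[u(w)=p\exp(sv+rJ_\theta v),\qquad p=u(0).\]
The derivative of $u$ identifies $\CC$ with the plane $P=\RR v+\RR J_\theta v$ and $\Lambda$ with a lattice $L\subset P$ such that $p\exp L=\{p\}$. The data $(\theta,p,L)$ depend only on the isomorphism class of the marked curve, and they determine it. Conversely, any such data define a marked $J_\theta$-holomorphic torus. It remains to list the possibilities.

Let $\tilde p=(x,y,z,t)\in N$ lift $p$. For $\ell=\xi X+\eta Y+\zeta Z+\tau T$ we have $\exp\ell=(\xi,\eta,\zeta+\frac12\xi\eta,\tau)$, and so
\begin{equation}\label{closing}
\tilde p\,(\exp\ell)\,\tilde p^{-1}=\left(\xi,\ \eta,\ \zeta+\tfrac12\xi\eta+\eta x-\xi y,\ \tau\right).
\end{equation}
The equation $p\exp\ell=p$ holds exactly when these four entries are integers.

In particular, the projection of $L$ along $v$ to the line $\RR J_\theta v\subset\RR X+\RR Y$ consists of integer vectors, and so is infinite cyclic. It follows that $L$ has a positively oriented basis $(U+cV,V)$, in which $V=\alpha T+\beta Z$ is a positive multiple of $v$ and $U=\xi X+\eta Y$ is a positive multiple of $-J_\theta v$. The vectors $U$ and $V$ are unique, and $c\in\RR$ is unique modulo $\ZZ$.

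By \eqref{closing}, the condition $p\exp L=\{p\}$ is equivalent to
\[\xi,\eta,\alpha,\beta\in\ZZ,\qquad c\alpha\in\ZZ,\qquad \eta x-\xi y+\tfrac12\xi\eta+c\beta\in\ZZ.\]
Evaluating $dy\wedge dt$, $dx\wedge dt$, $dy\wedge\gamma$ and $dx\wedge\gamma$ on the basis $(U+cV,V)$ shows that the torus has class $[\eta\alpha,\xi\alpha,\eta\beta,\xi\beta]$. So it represents $A$ exactly when \eqref{factor} holds. Finally, as $\theta$ runs round the circle, $J_\theta U$ points once in each direction of $\RR T+\RR Z$. Hence each factorisation occurs for exactly one $\theta$.
\end{proof}

\section{The linearised Cauchy-Riemann operator}\label{lin}

\begin{prp}\label{regular}
If $m\neq0$ then $J$ is regular for $A$. The bijection of Proposition \ref{moduli} is an orientation-preserving diffeomorphism when each $F(U,V,c)$ is oriented by the frame $(U,T,Z)$.
\end{prp}

For the proof, fix a torus $u$ with $\mu>0$, $\nu$ and $v=\mu T+\nu Z$ as above.

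\subsection{The operator}
Nearby complex structures on the marked domain have $(1,0)$-form $dw+\kappa\,d\bar w$, where $\kappa\in\CC$ is a holomorphic coordinate on Teichm\"uller space. The Cauchy-Riemann equations are
\[(u^*\phi_k)(\partial_{\bar w}-\kappa\partial_w)=0,\qquad k=1,2.\]
Describe a vector field along $u$ by the values $f_1,f_2\colon\Sigma\to\CC$ of $\phi_1,\phi_2$ on it. Let $\vartheta=-\delta\theta$ be the positive coordinate on $T_\theta W$.

We have $u^*a_\theta=\mu\,dr$ and $u^*b_\theta=\nu\,dr$, while $\partial_\theta\phi_1=ib_\theta$ and $\partial_\theta\phi_2=-ia_\theta$. By Cartan's formula and \eqref{structure}, the variations of $u^*\phi_1$ and $u^*\phi_2$ are
\[df_1-i\nu\vartheta\,dr,\qquad df_2+\Im(\mu f_2-\nu f_1)\,dr+i\mu\vartheta\,dr.\]
Write $\dbar=\partial_{\bar w}$. Since $dr(\partial_{\bar w})=i/2$, the linearised equations have left-hand sides
\[\dbar f_1-\mu\kappa+\tfrac12\nu\vartheta,\qquad \dbar f_2-\nu\kappa-\tfrac12\mu\vartheta+\tfrac i2\Im(\mu f_2-\nu f_1).\]
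Pass to the tangential and normal components $h=\mu f_1+\nu f_2$ and $f=\mu f_2-\nu f_1$, and apply the same rotation to the target. Then $D$ becomes the member $D_1$ of the family
\[D_\lambda(\vartheta,\kappa,h,f)=\left(\dbar h-\kappa+\tfrac{i}{2}\lambda\nu\Im f,\ \ \dbar f-\tfrac12\lambda\vartheta+\tfrac{i}{2}\lambda\mu\Im f\right),\qquad0\leq\lambda\leq1,\]
acting from $W^{1,q}$ to $L^q$ functions for some $q>2$. The operator $D_0$ is complex linear in $(\kappa,h,f)$ and independent of $\vartheta$, so this path computes the orientation.

\subsection{Regularity}
Each $D_\lambda$ is the direct sum of an operator on pairs $(h,f)$ of mean zero and a linear map
\[C_\lambda\colon\RR\oplus\CC^3\to\CC^2\]
on tuples $(\vartheta,\kappa,h,f)$ with $h$ and $f$ constant.

The first summand is invertible for every $\lambda$. Indeed, it is a compact perturbation of $\dbar\oplus\dbar$, which is invertible on functions of mean zero, so it suffices to check injectivity. If $(h,f)$ lies in its kernel, apply $4\partial_w$ to the second component and take imaginary parts:
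\[(\partial_s^2+\partial_r^2)\Im f+\lambda\mu\,\partial_s\Im f=0.\]
Multiplying by $\Im f$ and integrating shows that $\Im f$ is constant, hence zero. Then $f$ and $h$ are holomorphic of mean zero, so they vanish.

The second summand at $\lambda=1$ is
\[C_1(\vartheta,\kappa,h,f)=\left(-\kappa+\tfrac i2\nu\Im f,\ \ \tfrac12(-\vartheta+i\mu\Im f)\right).\]
It is surjective because $\mu>0$. Hence $D$ is surjective, and $\ker D=\ker C_1$ has coordinates $(\Re h,\Im h,\Re f)$.

The moduli space is therefore a three-manifold. Each closed three-manifold $F(U,V,c)$ maps smoothly into it, and composing with evaluation in $K$ gives the inclusion $F(U,V,c)\subset K$. So the bijection of Proposition \ref{moduli} is a diffeomorphism.

\subsection{Orientations}
Since the first summand is invertible along the whole path, the determinant line of $D_\lambda$ is that of $C_\lambda$. The orientation of $\ker C_1$ is thus the one induced by the standard orientations of its source $\RR\oplus\CC^3$ and target $\CC^2$. The coordinates
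\[(\Re h,\ \Im h,\ \Re f;\ \ \Re\kappa,\ \Im\kappa,\ \Im f,\ \vartheta)\]
are positively oriented on the source. In the last four of them $C_1$ has determinant $\mu/4>0$. So the first three orient the kernel.

The corresponding vector fields are $v$, $J_\theta v$ and $v^\perp=-\nu T+\mu Z$. The frame $(v,J_\theta v,v^\perp)$ has the same orientation as $(-J_\theta v,v,v^\perp)$. Here $-J_\theta v$ is a positive multiple of $U$, and $(v,v^\perp)$ is a rotation of $(T,Z)$. This proves Proposition \ref{regular}.\qed

\section{Enumeration of tori in $K$}\label{enum}

\begin{proof}[Proof of Theorem \ref{main}]
If $m=0$ then the invariant vanishes by Lemma \ref{empty}, as claimed. Suppose $m\neq0$. By Propositions \ref{moduli} and \ref{regular}, and because $\theta$ is constant on each $F(U,V,c)$,
\[\GW_{1,1}(W,A)=\sum_{(U,V)}\ \sum_{c\in\alpha^{-1}\ZZ/\ZZ}[F(U,V,c)].\]

The hypersurface $F(U,V,c)$ is the preimage, under the bundle projection $(x,y)\colon K\to\RR^2/\ZZ^2$, of a level set of $\eta x-\xi y\colon\RR^2/\ZZ^2\to\RR/\ZZ$. Oriented by $U$, this level set has homology class $(\xi,\eta)$. The form $dt\wedge\gamma$ has integral one on each fibre of the bundle, and $dy\wedge dx$ vanishes on $F(U,V,c)$. Hence
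\[[F(U,V,c)]=\eta E_{134}+\xi E_{234}.\]
There are $\alpha$ values of $c$, so each factorisation contributes
\[\alpha(\eta E_{134}+\xi E_{234})=A_{13}E_{134}+A_{23}E_{234}.\]

If $A_{13}A_{24}\neq A_{14}A_{23}$ there are no factorisations. Otherwise the matrix in \eqref{factor} has rank one, its first column is non-zero, and its entries have greatest common divisor $g$. So $A/g$ has a unique factorisation $(U_0,V_0)$, in which both vectors are primitive. The factorisations of $A$ are the pairs $(dU_0,(g/d)V_0)$ for positive divisors $d$ of $g$, and there are $\sigma_0(g)$ of them.
\end{proof}

\begin{rmk}\label{slip}
Evans and K\k{e}dra find $|m|\sigma_0(g)$ components in the moduli space \cite[Corollary 8.2]{EK}, and we agree. A factorisation with $U=dU_0$ has $\alpha=m/d$, and so gives $m/d$ hypersurfaces with $d$ components each.

The discrepancy lies in the weights. In \cite[Section 8]{EK} each component is parametrised by a point of the domain together with a central translation perpendicular to $V$. This parametrisation is taken to have degree $|\Aut(u)|$. However, the class of the resulting cycle, computed there, is $(m^2+n^2)/g$ times a primitive class, while evaluation embeds the component. So the degree is $(m^2+n^2)/g$.

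What is missed in \cite[Corollary 5.14]{EK} is that a central translation outside $\Gamma$ can act on a torus as a reparametrisation. For $V=T+Z$, for instance, translation by $\frac12(T-Z)$ agrees on $K$ with translation by $\frac12V$, which is along the torus. With the correct degree, their count of components gives Theorem \ref{main}.
\end{rmk}

\end{document}
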